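\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Inside the Jumps: From Hyper Roughness\\ to the Additive Coalescent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
As its Hurst index $H$ decreases to $-1/2$, the hyper-rough square-root process $X$ converges to an inverse Gaussian L\'evy process. We determine what happens during the jumps. With $\alpha=H+1/2$, we show that the Volterra equation becomes explicitly solvable. The time that $X$ needs to go from a level $x$ to a level $y$ inside a jump is, up to a factor $1+O(\sqrt\alpha)$ in probability, an explicit function of the slope at $x$ of the convex minorant of the driving Brownian motion on $[0,y]$. The estimate is uniform down to arbitrarily small scales. A jump therefore has no characteristic duration. On a grid of $e^{c/\alpha}$ points it breaks into fragments, and as $c$ decreases these merge according to the standard additive coalescent. The inverse Gaussian process is the final state $c=0$. The same coalescent arises from nearly unstable Hawkes processes with vanishing tail exponent. For kernels of Hurst index exactly $-1/2$, we prove that the size-biased increments of a single path follow a universal $\chi^2$ law.
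\end{abstract}

\medskip
\noindent\textbf{MSC2020 subject classifications:} 60H20, 60F05 (primary), 60J90, 60G22, 60G51, 60G55 (secondary).

\section{Introduction}

Rough volatility models describe the variance of an asset by a process less regular than Brownian motion \citep{GJR}. A central example is the rough square-root process
\begin{equation}\label{eq:V}
V_t=V_0+\int_0^tK(t-s)\left((b-\lambda V_s)\,ds+\nu\sqrt{V_s}\,dB_s\right),\qquad K(t)=\frac{t^{\alpha-1}}{\Gamma(\alpha)},\quad \alpha=H+\frac12 .
\end{equation}
It is a scaling limit of Hawkes processes \citep{JaiR} and has an affine structure \citep{ER,ALP}. Equation \eqref{eq:V} needs $H>0$. However, the integrated variance $X=\int_0^\cdot V_s\,ds$ solves
\begin{equation}\label{eq:X}
X_t=V_0\,t+\int_0^tK(t-s)\left(b\,s-\lambda X_s+M_s\right)ds,\qquad \langle M\rangle=\nu^2X,
\end{equation}
with $M$ a continuous local martingale, and this makes sense for every $H>-1/2$. For $H\le0$ the solution is the \textit{hyper-rough} process of \citet{JusR} and \citet{AJ}. The case $H=0$ goes back to the catalytic super-Brownian motion of \citet{DF}.

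\citet*{AAR} proved that, as $H\to-1/2$, the continuous process $X$ converges to an inverse Gaussian L\'evy process $Y$.\footnote{They use the kernel $\alpha t^{\alpha-1}$, which amounts to multiplying $b$, $\lambda$ and $\nu$ by $\Gamma(1+\alpha)$.} The same limit appears under fast mean reversion, in Markovian models \citep{Mechkov,McC,AD} as well as rough ones \citep{BF}. \citet*{AAS} unified these regimes and extended them to non-affine clocks. They obtain joint convergence with the driving Brownian motion, and so identify the values visited by $M$ during a jump and their order. \citet{Z} recovered the convergence of $X$ from a superprocess representation.

These general results apply whenever the kernel concentrates at the origin. They therefore give the same answer for a hyper-rough process as for a fast Feller diffusion, although the diffusion crosses a jump in one excursion, on one time scale, and the fractional kernel has no time scale at all. This leaves a question:
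\begin{center}
\textit{How does a hyper-rough path spend its time inside a jump of its limit,\\ and how finely must it be observed for the jump to break up?}
\end{center}

We answer it by solving \eqref{eq:X} asymptotically. Write $M=\nu W_X$ with $W$ a Brownian motion, and let $\tau_x$ be the time at which $X$ reaches $x$. Let $\sigma(x,y)$ be the slope at $x$ of the greatest convex minorant of $\nu W$ on $[0,y]$. Up to a null set of pairs, two levels $x<y$ belong to the same jump of $Y$ exactly when $\sigma(x,y)>1+\lambda$. Theorem~\ref{thm:lag} shows that typical such levels satisfy
\begin{equation}\label{eq:headline}
\tau_y-\tau_x=\big(1+O_{\mathbb P}(\sqrt\alpha)\big)\,\Big(\Gamma(1-\alpha)\,\big(\sigma(x,y)-\lambda\big)\Big)^{-1/\alpha}.
\end{equation}
These lags are exponentially small in $1/\alpha$. The formula gives both their exponential order and their prefactor, which tends to $e^{-\gamma}$ with $\gamma$ Euler's constant.

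The jumps thus carry a hierarchy of nested clusters, and Theorem~\ref{thm:coal} identifies it. On a grid of $N$ points, the outcome depends only on the limit of $r=N^\alpha$. At $r=1$ the large increments of $X$ are the jumps of $Y$. At $r=\infty$ they vanish, as for a fixed continuous process. In between, each jump is split according to the fragmentation of the Brownian continuum random tree of \citet{AP}. As the grid becomes coarser, the fragments merge at a rate proportional to the sum of their sizes. The transition from continuity to jumps is therefore the \textit{standard additive coalescent}.

This structure is not tied to the fractional kernel. Theorem~\ref{thm:critical} finds it within a single continuous path, for every completely monotone kernel of Hurst index $-1/2$. Theorem~\ref{thm:univ} proves the logarithmic version of \eqref{eq:headline} for arbitrary continuous drivers, which covers non-affine clocks and Hawkes processes. The limiting objects are classical. Their description by Brownian motion with a varying drift is due to \citet{Bertoin}, and convex minorants were used to build related trees by \citet{BM23}. To our knowledge they had not been connected with Volterra equations.

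\medskip
We fix $T>0$, $\nu>0$ and $V_0,b,\lambda\ge0$ with $g_0:=V_0+b>0$. A \textit{kernel of Hurst index} $H\in[-1/2,0)$ is a completely monotone function $K$, integrable at zero, whose primitive $U(t):=\int_0^tK$ is regularly varying at zero with index $\alpha=H+1/2$. The fractional kernel is the main example. The mixture $K(t)=\int_0^{1/2}t^{a-1}\Gamma(a)^{-1}da$ has $U(t)\sim1/\log(1/t)$, and so has index $-1/2$. For all these kernels, \eqref{eq:X} has a weak solution with $X$ continuous and nondecreasing and $X_0=M_0=0$ \citep[Theorem~2.13]{AJ}. By the Dambis--Dubins--Schwarz theorem, on an extended space if necessary, $M=\nu W_X$. We set
\[
\tau_x:=\inf\{t\ge0: X_t\ge x\}.
\]

Section~\ref{S:intuition} introduces the limit and explains where it comes from. Section~\ref{S:main} states the theorems and the estimates behind them, and Section~\ref{S:proofs} proves them. Appendix~\ref{A:kernels} lists the facts about kernels that we use.

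\paragraph*{Notation.} We write $|E|$ for the Lebesgue measure of a subset of $\R$ or $\R^2$, and $*$ for convolution on $\R_+$. A \textit{pair} is a point $(x,y)$ with $0<x<y$. For a grid of mesh $\delta=T/N$ we set $\Delta_iX:=X_{i\delta}-X_{(i-1)\delta}$ for $1\le i\le N$, and we call the intervals $(X_{(i-1)\delta},X_{i\delta}]$ the \textit{cells}. The letter $G$ denotes a standard Gaussian variable.

\section{Intuition for the coalescent limit}\label{S:intuition}

We first describe the limiting hierarchy in terms of a continuous path $w$ with $w(0)=0$. Unless stated otherwise, $w=\nu W$.

\begin{definition}[Slopes and blocks]
For a pair $(x,y)$, let $\sigma(x,y)$ be the right derivative at $x$ of the greatest convex minorant of $w$ on $[0,y]$. For $\theta>0$, set
\[
w^\theta(x):=w(x)-\theta x,\qquad Z^\theta(y):=w^\theta(y)-\min_{[0,y]}w^\theta .
\]
The connected components of $\{Z^\theta>0\}$ are called the $\theta$-blocks.
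\end{definition}

Let $g'\le g$ be the first and last minimizers of $w^\theta$ on $[0,y]$. The convex minorant of $w^\theta$ has the same minimum, attains it exactly on $[g',g]$, and agrees with $w^\theta$ at $y$. Hence $\sigma(\cdot,y)$ is smaller than $\theta$ on $(0,g')$, equal to $\theta$ on $(g',g)$, and larger than $\theta$ on $(g,y)$. In particular,
\begin{equation}\label{eq:Zsigma}
Z^\theta(y)=\int_0^y\big(\sigma(x,y)-\theta\big)^+dx .
\end{equation}
Up to a null set of pairs, $x$ and $y$ lie in the same $\theta$-block if and only if $\sigma(x,y)>\theta$. For $w=\nu W$ and fixed $\theta$ and $y$, we have $g=g'$ almost surely, so that $|\{\sigma=\theta\}|=0$ almost surely.

The inverse Gaussian limit of $X$ is
\[
Y_t:=\inf\{x\ge0:(1+\lambda)x-\nu W_x>g_0t\},
\]
and its jump intervals $(Y_{t-},Y_t)$ are the $(1+\lambda)$-blocks. Increasing $\theta$ splits the blocks. For $r\ge1$, we denote by $F(r)\in\ell^1$ the decreasing sequence of lengths of the $(\lambda+r)$-blocks contained in $[0,Y_T]$. Its sum is $Y_T$.

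\begin{definition}[Brownian fragmentation]
Let $\mathbf e$ be a Brownian excursion of unit length. For $s\ge0$, let $\Phi(s)$ be the decreasing sequence of lengths of the excursions of $u\mapsto\mathbf e(u)-su$ above its running minimum.
\end{definition}

\citet{Bertoin} proved that $\Phi$ has the law of the process obtained by \citet{AP} by cutting the Brownian continuum random tree at Poisson points. By the latter paper, $(\Phi(e^{-t}))_{t\in\R}$ is the standard additive coalescent, in which two fragments of sizes $x$ and $y$ merge at rate $x+y$. Moreover, a size-biased fragment of $\Phi(s)$ has the law of $G^2/(G^2+s^2)$. The following consequence of excursion theory is essentially contained in \citet{Bertoin}.

\begin{lemma}\label{lem:law}
Let $(m_j)_j$ be the jump sizes of $Y$ on $[0,T]$. There are independent copies $(\Phi_j)_j$ of $\Phi$, independent of $(Y_t)_{t\le T}$, such that for all $r\ge1$ the $(\lambda+r)$-blocks inside the $j$-th jump have lengths
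\[
m_j\,\Phi_j\big((r-1)\sqrt{m_j}/\nu\big).
\]
\end{lemma}

\begin{proof}
Stop $w^{1+\lambda}$ at its passage time $Y_T$ below $-g_0T$. By Girsanov's theorem, its law has a density with respect to the driftless law that depends only on the passage time. By It\^o's excursion theory, its excursions above the minimum are therefore $z\mapsto\nu\sqrt{m_j}\,\mathbf e_j(z/m_j)$, where the $\mathbf e_j$ are independent copies of $\mathbf e$, independent of $(Y_t)_{t\le T}$. Each of them starts at a zero of $Z^{\lambda+r}$. Subtract $(r-1)z$ and rescale.
\end{proof}

The link with the Volterra equation comes from the function $L_0$ with $K*L_0=1$, recalled in Appendix~\ref{A:kernels}. Set
\[
L:=\lambda+L_0,\qquad A(t):=V_0\int_0^tL_0(s)\,ds+b\,t,\qquad \Theta(x,y):=L(\tau_y-\tau_x).
\]
For the fractional kernel, $L_0(t)=t^{-\alpha}/\Gamma(1-\alpha)$. The first identity below is a known form of the equation, see for instance \citet{Z}. We need it at every time, because $dX$ may be singular.

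\begin{lemma}\label{lem:first}
Almost surely, for all $t\ge0$,
\begin{equation}\label{eq:first}
\int_0^tL(t-s)\,dX_s=A(t)+w(X_t),
\end{equation}
and for all $0\le x<y\le X_T$,
\begin{equation}\label{eq:minorant}
\int_x^y\Theta(z,y)\,dz\ \ge\ w(y)-w(x).
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{eq:X} reads $X=K*(A-\lambda X+M)$. Convolving with $L_0$ and differentiating gives \eqref{eq:first} for almost every $t$. Fix any $t>0$. By Fatou's lemma, the left side of \eqref{eq:first} is finite at $t$. Its average over $[t-\varepsilon,t]$ is $\int_0^th_\varepsilon(t-s)\,dX_s$, where
\[
h_\varepsilon(u):=\frac1\varepsilon\int_{(u-\varepsilon)^+}^uL\ \le\ \frac2u\int_0^uL\ \le\ C\,L(u),\qquad 0<u\le t,
\]
by Proposition~\ref{prop:kernels}. Since $h_\varepsilon\to L$, dominated convergence and the continuity of the right side give \eqref{eq:first} at $t$.

At $t=\tau_y$, the identity becomes $\int_0^y\Theta(z,y)\,dz=A(\tau_y)+w(y)$. Subtract the same identity at $x$, and use $A(\tau_y)\ge A(\tau_x)$ and $\Theta(z,x)\ge\Theta(z,y)$ for $z<x$. This gives \eqref{eq:minorant}.
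\end{proof}

Since $\Theta(\cdot,y)$ is nondecreasing, \eqref{eq:minorant} says that $x\mapsto w(y)-\int_x^y\Theta(z,y)\,dz$ is \textit{a} convex minorant of $w$, whatever the value of $H$. Formula \eqref{eq:headline} says that it becomes \textit{the greatest} one as $H\to-1/2$.

To see why, fix a resolution $\delta>0$, put $\theta=L(\delta)$, and split \eqref{eq:first} into recent and remote past:
\begin{equation}\label{eq:QR}
Q_t:=\int_{[0,t]}\big(L(t-s)-\theta\big)^+dX_s,\qquad R_t:=A(t)+\int_{[0,t]}\big(\theta-L(t-s)\big)^+dX_s .
\end{equation}
Then
\begin{equation}\label{eq:skorokhod}
Q_t=w^\theta(X_t)+R_t,\qquad Q\ge0,\qquad R\text{ is continuous and nondecreasing}.
\end{equation}
It follows that $Q$ is continuous and that $Q_t\ge Z^\theta(X_t)$. By Skorokhod's lemma, equality would hold if $R$ increased only when $Q=0$. For small $\alpha$, the function $L$ is nearly constant on lags comparable to $\delta$. So $Q$ returns close to zero in every time window of length $\delta$, while $R$ hardly moves in such a window. Thus $Q_{\tau_y}\approx Z^\theta(y)$ for every $\theta$. By \eqref{eq:Zsigma}, this means $\Theta\approx\sigma$.

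\begin{remark}
There is also a branching heuristic, which the proofs do not use. In the representation of \citet{Z}, $dX$ is the occupation measure of particles that move as an $\alpha$-stable subordinator along a Brownian genealogy. For small $\alpha$, a sum of displacements is dominated by its largest term. Clustering at resolution $\delta$ should then amount to cutting the genealogy at the displacements larger than $\delta$. This passage from sums to maxima is the known strong disorder limit from first-passage to invasion percolation, see \citet{EGHN}. The relation between the invasion order and Bertoin's construction is due to \citet{BM16}.
\end{remark}

\section{Main results}\label{S:main}

\subsection{An explicit formula for the time lags}

Let $K$ be the fractional kernel. For $r>1$, define the set of pairs at depth $r$ and the predicted lag by
\[
P_r:=\{(x,y):0<x<y<X_T,\ r<\sigma(x,y)-\lambda\le2r\},\qquad
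\widehat\tau(x,y):=\Big(\Gamma(1-\alpha)\big(\sigma(x,y)-\lambda\big)\Big)^{-1/\alpha}.
\]

\begin{theorem}\label{thm:lag}
Let $r_0>1$. There is a constant $C$, depending only on $r_0,T,V_0,b,\lambda,\nu$, such that for all $\alpha\in(0,1/4]$, $r\ge r_0$ and $\varepsilon\in(0,1]$,
\begin{equation}\label{eq:lag}
\E\left|\left\{(x,y)\in P_r:\ \Big|\log\frac{\tau_y-\tau_x}{\widehat\tau(x,y)}\Big|>\varepsilon\right\}\right|\ \le\ \frac{C\,\alpha}{\varepsilon^2\,r^2}.
\end{equation}
Moreover, as $\alpha\to0$, uniformly in $r\ge r_0$,
\begin{equation}\label{eq:Pr}
\E|P_r|\ \sim\ \frac{\nu^2g_0T}{2(1+\lambda)}\left(\frac1{(\lambda+r)^2}-\frac1{(\lambda+2r)^2}\right).
\end{equation}
\end{theorem}
\begin{proof}
See Section~\ref{ss:lag}.
\end{proof}

The right side of \eqref{eq:Pr} is of order $r^{-2}$. So at every depth $r\ge r_0$, the proportion of pairs whose lag differs from $\widehat\tau$ by more than a factor $e^{\varepsilon}$ is $O(\alpha/\varepsilon^2)$. This is the precise meaning of \eqref{eq:headline}.

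\subsection{Convergence to the additive coalescent}

Let $\alpha_n\to0$, and let $(X^n,M^n)$ solve \eqref{eq:X} with the fractional kernel of order $\alpha_n$. By sampling each $X^n$ from its conditional law given its Brownian motion, we place all solutions on one probability space, with $M^n=\nu W_{X^n}$ for the same $W$. This requires no uniqueness statement.

\begin{theorem}\label{thm:coal}
Almost surely, $X^n_T\to Y_T$ and, for almost every pair $x<y<Y_T$,
\begin{equation}\label{eq:metric}
(\tau^n_y-\tau^n_x)^{\alpha_n}\ \longrightarrow\ d(x,y):=\frac1{\max\{1,\sigma(x,y)-\lambda\}}.
\end{equation}
Consider grids of mesh $T/N_n$ with $N_n\to\infty$ and $N_n^{\alpha_n}\to r\in[1,\infty]$. The following limits hold in probability.
\begin{enumerate}
\item If $r<\infty$, the decreasing rearrangement of $(\Delta_iX^n)_i$ converges to $F(r)$ in $\ell^1$.
\item If $r<\infty$, then $\sum_i\big(\Delta_iM^n-(\lambda+r)\Delta_iX^n\big)^2\to0$.
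\item If $r=\infty$, then $\sum_i(\Delta_iX^n)^2\to0$ and $\sum_i(\Delta_iM^n)^2\to\nu^2Y_T$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Section~\ref{ss:coal}.
\end{proof}

Since the limits hold in probability, they hold jointly for finitely many values of $r$. By Lemma~\ref{lem:law}, the jumps of $Y$ carry independent additive coalescents. Inside a jump of size $m$, two fragments of sizes $x$ and $y$ merge at rate $(x+y)/m$ in the time variable $-\log(r-1)$. The convergence \eqref{eq:metric} says that the time axis, with distance $|t-s|^{\alpha_n}$ and measure $dX^n$, converges to the ultrametric space of these coalescents.

\begin{remark}
Pick two levels independently and uniformly in a jump of size $m$, and let $s_n,t_n$ be the times at which $X^n$ reaches them. By \eqref{eq:metric} and Lemma~\ref{lem:law}, for $r>1$,
\[
\mathbb P\left(|t_n-s_n|<r^{-1/\alpha_n}\,\Big|\,Y\right)\longrightarrow\E\left[\frac{\nu^2G^2}{\nu^2G^2+m(r-1)^2}\right],
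\]
where the expectation is over $G$. The limit decreases strictly in $r$, so the lags within one jump spread over all exponential scales.
\end{remark}

\begin{remark}
The realized variance $\sum_i(\Delta_iM^n)^2$ is a consistent estimator of $\langle M^n\rangle_T$ if and only if $\alpha_n\log N_n\to\infty$. Indeed, for finite $r$ it converges to $(\lambda+r)^2\sum_jF_j(r)^2$, which is smaller than $\nu^2Y_T$ on the event $\{Y_T<\nu^2/(\lambda+r)^2\}$ of positive probability. For $H=-0.45$, a million observations only give $r\approx2$.
\end{remark}

\subsection{Kernels of Hurst index $-1/2$}

For these kernels $X$ is continuous, and no limit in the parameters is needed. We say that an interval $I$ is \textit{$\varepsilon$-matched} if some cell $J$ satisfies $|I\triangle J|\le\varepsilon|I|$.

\begin{theorem}\label{thm:critical}
Let $K$ be a fixed kernel of Hurst index $-1/2$, and let $\delta=T/N\to0$. For every $\varepsilon>0$, the total length of the $L(\delta)$-blocks in $[0,X_T]$ that are $\varepsilon$-matched converges to $X_T$ in probability. Moreover, for every bounded continuous function $f$,
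\begin{equation}\label{eq:chi}
\sum_{i=1}^N\Delta_iX\;f\!\left(\frac{\Delta_iX}{\nu^2U(\delta)^2}\right)\ \longrightarrow\ X_T\;\E\big[f(G^2)\big]\qquad\text{in probability}.
\end{equation}
\end{theorem}
\begin{proof}
See Section~\ref{ss:critical}.
\end{proof}

\subsection{Other drivers and Hawkes processes}

We prove the sharp formula \eqref{eq:headline} only for the affine equation \eqref{eq:X}. Its logarithmic version \eqref{eq:metric} is a deterministic fact. Let $\alpha_n\to0$. For each $n$, let $L_n$ be positive, nonincreasing, convex and integrable at zero, with $L_n(0):=L_n(0+)\le\infty$. Let $w_n$ be continuous, and let $A_n$ and $X^n$ be nondecreasing and right-continuous. These three functions vanish at zero, and $X^n_{0-}:=0$. We assume the following.
\begin{itemize}
\item[(a)] $A_n(t)\to g_0t$ uniformly on $[0,T]$, $w_n\to w$ locally uniformly, and $(1+\lambda)x-w(x)$ is unbounded above.
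\item[(b)] Whenever $\delta_n^{-\alpha_n}\to r\in[1,\infty)$, both $L_n(\delta_n)$ and $\delta_n^{-1}\int_0^{\delta_n}L_n$ tend to $\lambda+r$.
\item[(c)] For every $D>0$, with the convention $\infty\cdot0=0$, the quantity
\begin{equation}\label{eq:error}
\left|\int_{[0,t]}L_n(t-s)\,dX^n_s-A_n(t)-w_n(x)\right|+L_n(0)\,(X^n_t-X^n_{t-})
\end{equation}
tends to zero uniformly over $t\le T$ and $x\in[X^n_{t-},X^n_t]\cap[0,D]$.
\end{itemize}

\begin{theorem}\label{thm:univ}
Assume (a)--(c), and set $\bar\tau(x):=g_0^{-1}\max_{z\le x}\big((1+\lambda)z-w(z)\big)$. Then $(X^n_T)_n$ is bounded and
\begin{equation}\label{eq:macro}
\sup\big\{|\bar\tau(x)-t|:\ t\le T,\ x\in[X^n_{t-},X^n_t]\big\}\longrightarrow0 .
\end{equation}
For every $y$ with $\bar\tau(y)<T$, the convergence \eqref{eq:metric} holds for all but countably many $x\in(0,y)$.
\end{theorem}
\begin{proof}
See Section~\ref{ss:univ}.
\end{proof}

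The proof of Lemma~\ref{lem:first} is pathwise. So the theorem applies to the fractional Volterra clocks of \citet{AAS}, in which $M=\nu W_{f(X)}$ in \eqref{eq:X}, with $w=\nu W\circ f$. In that case \eqref{eq:macro} restates their convergence to a first-passage process, and \eqref{eq:metric} is new. The theorem also applies to the microscopic model, with no condition on the speed at which $\alpha_n\to0$.

\begin{corollary}\label{cor:hawkes}
Let $\lambda>0$, $\nu=1$ and $c_n:=n^{-1/\alpha_n}$. For $n>\lambda$, let $\mathcal N^n$ be a Hawkes process with baseline intensity $ng_0$ and kernel
\[
\varphi_n(t):=(1-\lambda/n)\,\alpha_n\,c_n^{\alpha_n}\,(t+c_n)^{-1-\alpha_n}.
\]
The processes $X^n:=\mathcal N^n/n^2$ can be realized on one space with a Brownian motion $W$, so that \eqref{eq:metric} and assertion 1 of Theorem~\ref{thm:coal} hold.
\end{corollary}
\begin{proof}
See Section~\ref{ss:coal}.
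\end{proof}

\subsection{Estimates}

The main estimate controls the pairs that $\Theta$ and $\sigma$ place on different sides of a level $\theta$. Define
\begin{align*}
p(\theta)&:=\E\big|\{(x,y):0<x<y<X_T,\ \sigma(x,y)>\theta\}\big|,\\
B(\theta)&:=\E\iint_{0<x<y<X_T}\Big((\Theta-\theta)^+\1_{\sigma\le\theta}+(\theta-\Theta)^+\1_{\sigma>\theta}\Big)\,dx\,dy .
\end{align*}
The resolvent kernel $K_\lambda$ and its primitive $U_\lambda$ are defined in Appendix~\ref{A:kernels}.

\begin{lemma}\label{lem:mean}
Let $K$ be a kernel of Hurst index $H\in[-1/2,0)$. Then $M$ is a square-integrable martingale on $[0,T]$, and
\begin{equation}\label{eq:Xrep}
X_t=\int_0^tm(s)\,ds+\int_0^tU_\lambda(t-s)\,dM_s,\qquad m:=V_0(1-\lambda U_\lambda)+bU_\lambda,
\end{equation}
with $0\le m\le\bar m:=V_0+bU(T)$ on $[0,T]$. For $\delta>0$, put
\[
\theta:=L(\delta),\qquad \ell:=\int_0^\delta(L-\theta),\qquad \kappa:=\int_\delta^{\delta+T}K^2,\qquad \beta:=\delta+\ell^2(1+\kappa).
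\]
There is a constant $C$, depending only on $\nu$, $T$ and an upper bound for $\bar m$, such that
\begin{gather}
0\ \le\ \nu^2\,\E[X_T]-2\theta\int_\theta^\infty p(u)\,du\ \le\ C\beta,\label{eq:p}\\
B(\theta)\ \le\ C\Big(\big(1-L_0(\delta)U(\delta)\big)\,\delta K(\delta)+\ell\kappa+\ell+\beta/\theta\Big).\label{eq:B}
\end{gather}
\end{lemma}
\begin{proof}
See Section~\ref{ss:mean}.
\end{proof}

For the fractional kernel, the bound \eqref{eq:B} is of order $\alpha^3$. This order matters. Multiplying a lag by a constant changes $\Theta$ by a relative amount of order $\alpha$, and $\int B(\theta)\,d\theta$ is quadratic in that change. Any bound of order $\alpha^2$ would therefore miss the prefactor in \eqref{eq:headline}.

The second estimate is less precise, but pathwise.

\begin{lemma}\label{lem:path}
Let $L,A,w,X$ have the properties listed before (a), and let $\eta$ bound \eqref{eq:error} for all $t\le T$ and $x\in[X_{t-},X_t]$. Let $\delta>0$ and $\theta=L(\delta)$, and define $Q,R$ by \eqref{eq:QR}. Then, for $t\le T$ and $y\in[X_{t-},X_t]$, we have $|Q_t-R_t-w^\theta(y)|\le\eta$ and
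\[
|Q_t-Z^\theta(y)|\ \le\ 2\eta+A(t)-A\big((t-\delta)^+\big)+X_T\left(\frac1\delta\int_0^\delta L-L(2\delta)\right).
\]
\end{lemma}
\begin{proof}
See Section~\ref{ss:path}.
\end{proof}

The last lemma turns information on pairs into information on intervals.

\begin{lemma}\label{lem:match}
Consider a family of disjoint intervals, called blocks, and a finite family of disjoint intervals, called cells. Let $\mathcal E$ be the set of pairs that lie in a common interval of exactly one of the two families. For $\varepsilon\in(0,1)$ and $D\in(0,\infty]$,
\[
\sum_{I}|I|^2\ \le\ \frac8\varepsilon\,\big|\{(x,y)\in\mathcal E:\ y-x\le2D\}\big|,
\]
where the sum runs over the blocks of length at most $D$ that are not $\varepsilon$-matched.
\end{lemma}
\begin{proof}
See Section~\ref{ss:path}.
\end{proof}

\section{Proofs}\label{S:proofs}

\subsection{Proof of Theorem \ref{thm:lag}}\label{ss:lag}

We evaluate the quantities of Lemma~\ref{lem:mean}. Note that $\bar m$ is bounded uniformly in $\alpha\le1/4$. Let $u\ge r_0e^{-\alpha}$, and choose $\delta$ with $L_0(\delta)=u$, so that $\theta=\lambda+u$. Since $U(t)=t^\alpha/\Gamma(1+\alpha)$, the reflection formula gives
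\[
L_0(\delta)U(\delta)=\frac{\sin\pi\alpha}{\pi\alpha}\in[1-2\alpha^2,1].
\]
Direct integration then yields
\begin{equation}\label{eq:frac}
\delta K(\delta)=\alpha U(\delta)\le\frac\alpha u,\qquad
\ell=\frac{\alpha\,\delta u}{1-\alpha}\le2\alpha\,\delta u,\qquad
\kappa\le\frac{\alpha^2U(\delta)^2}{(1-2\alpha)\,\delta}\le\frac{2\alpha^2}{\delta u^2}.
\end{equation}
The first two terms in \eqref{eq:B} thus add up to at most $6\alpha^3/u$. For the other terms, $\Gamma(1-\alpha)\ge1$ gives $\delta\le u^{-1/\alpha}$, and so
\[
\delta u^2\le u^{2-1/\alpha}\le e\,r_0^{2-1/\alpha}\le C\alpha^3 .
\]
As $u\ge e^{-1/4}$, we get $\ell\le C\alpha^3/u$ and $\beta\le C\alpha^3$. Hence, for all $u\ge r_0e^{-\alpha}$,
\begin{equation}\label{eq:cubic}
B(\lambda+u)\le\frac{C\alpha^3}u,\qquad
\left|\nu^2\,\E[X_T]-2(\lambda+u)\int_{\lambda+u}^\infty p\right|\le C\alpha^3 .
\end{equation}

\paragraph{Proof of \eqref{eq:lag}.} Take a pair in the set appearing in \eqref{eq:lag}, and put $s:=\sigma-\lambda\in(r,2r]$. We have $L_0(\widehat\tau)=s$ and $L_0(\tau_y-\tau_x)=\Theta-\lambda$. Therefore $\Theta-\lambda$ lies outside $[se^{-\alpha\varepsilon},se^{\alpha\varepsilon}]$.

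If $\Theta-\lambda>se^{\alpha\varepsilon}$, the integrand defining $B(\lambda+u)$ is at least $se^{\alpha\varepsilon}-u$ for $u\in[s,se^{\alpha\varepsilon}]$. If $\Theta-\lambda<se^{-\alpha\varepsilon}$, it is at least $u-se^{-\alpha\varepsilon}$ for $u\in[se^{-\alpha\varepsilon},s)$. In both cases, its integral over $u\in[re^{-\alpha},3r]$ is at least $(r\alpha\varepsilon)^2/4$. By Fubini's theorem and \eqref{eq:cubic}, the left side of \eqref{eq:lag} is at most
\[
\frac4{(r\alpha\varepsilon)^2}\int_{re^{-\alpha}}^{3r}B(\lambda+u)\,du\ \le\ \frac{C\alpha}{\varepsilon^2r^2}.
\]

\paragraph{Proof of \eqref{eq:Pr}.} The Laplace transform of $K_\lambda$ is $z\mapsto1/(z^\alpha+\lambda)$, which tends to $1/(1+\lambda)$. Hence $U_\lambda(t)\to1/(1+\lambda)$ for $t>0$, and \eqref{eq:Xrep} gives $\E[X_T]\to g_0T/(1+\lambda)$. Since $p$ is nonincreasing, for $h\in(0,1)$,
\begin{equation}\label{eq:monotone}
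\frac1{h\theta}\int_\theta^{(1+h)\theta}p\ \le\ p(\theta)\ \le\ \frac1{h\theta}\int_{(1-h)\theta}^\theta p .
\end{equation}
Take $h=\alpha$ and use \eqref{eq:cubic} with $(1+r_0)/2$ in place of $r_0$. We obtain $2\theta^2p(\theta)=\nu^2\E[X_T]+O(\alpha)$, uniformly in $\theta\ge\lambda+r_0$. The claim follows from $\E|P_r|=p(\lambda+r)-p(\lambda+2r)$.\qed

\subsection{Proof of Theorem \ref{thm:coal} and Corollary \ref{cor:hawkes}}\label{ss:coal}

We apply Theorem~\ref{thm:univ} with $w_n=w=\nu W$. Conditions (a) and (b) follow from the explicit forms of $A_n$ and $L_n$, and \eqref{eq:error} vanishes by Lemma~\ref{lem:first}. Almost surely $T$ is not a jump time of $Y$, so $Y_T$ is the only solution of $\bar\tau(x)=T$. This gives $X^n_T\to Y_T$ and \eqref{eq:metric}.

\paragraph{Assertion 1.} Put $\delta_n:=T/N_n$ and $\theta:=\lambda+r$, so that $\delta_n^{\alpha_n}\to1/r$. Let $\mathcal E_n$ be the set of Lemma~\ref{lem:match} for the $\theta$-blocks in $[0,Y_T]$ and the cells of $X^n$. We claim that $|\mathcal E_n|\to0$ in probability. Since $X^n_T\to Y_T$ and $|\{\sigma=\theta\}|=0$, it suffices to consider pairs with $y<Y_T$ and $\sigma\ne\theta$ for which \eqref{eq:metric} holds.

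Suppose that $\sigma(x,y)<\theta$. If $r>1$, then $d(x,y)>1/r$. If $r=1$, then $\bar\tau(x)<\bar\tau(y)$, and $\tau^n_y-\tau^n_x$ has a positive limit by \eqref{eq:macro}. In both cases $\tau^n_y-\tau^n_x>\delta_n$ for large $n$, and the pair is then in different cells.

Suppose that $\sigma(x,y)>\theta$. Then $d(x,y)<1/r$, so $(\tau^n_y-\tau^n_x)/\delta_n\to0$. Fix $h\in(0,1)$. For large $n$, the pair is in one cell unless $\tau^n_x\in(i\delta_n-h\delta_n,i\delta_n]$ for some $i\le N_n$. The set of such $x$ has expected length at most $\bar mhT$. Dominated convergence, followed by $h\to0$, proves the claim.

By Lemma~\ref{lem:match} with $D=\infty$, for each $j$ there is a cell $J^n_j$ with $|I_j\triangle J^n_j|\to0$ in probability, where $I_j$ is the $j$-th longest block. For fixed $k$, the cells $J^n_1,\dots,J^n_k$ are distinct with probability tending to one. The total length of the other cells converges to $\sum_{j>k}|I_j|$, which is small for large $k$. Decreasing rearrangement is a contraction in $\ell^1$, so assertion 1 follows.

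\paragraph{Assertion 2.} The quantity $\Delta_iM^n-\theta\Delta_iX^n$ is the increment of $w^\theta$ over the $i$-th cell. Over $J^n_j$ it tends to zero, because $w^\theta$ takes the same value at both ends of $I_j$. Hence, for each $h>0$, the cells of length at least $h$ contribute $o(1)$ in probability.

For the other cells, $\sum_i(\Delta_iX^n)^2\1_{\Delta_iX^n<h}\le hX^n_T$. Stopping $M^n$ in each grid interval when the increment of $X^n$ reaches $h$ gives
\[
\E\sum_i(\Delta_iM^n)^2\1_{\Delta_iX^n<h}\ \le\ \nu^2\,\E\sum_i(\Delta_iX^n\wedge h)\ \longrightarrow\ \nu^2\,\E\sum_j(|I_j|\wedge h).
\]
The convergence uses assertion 1 and the boundedness of $(X^n_T)_n$ in $L^2$, which follows from \eqref{eq:Xrep}. The limit vanishes as $h\to0$.

\paragraph{Assertion 3.} Write $\delta=\delta_n$ and $s=(i-1)\delta$. By \eqref{eq:Xrep}, $\Delta_iX^n-\E[\Delta_iX^n]$ is an integral against $dM^n_v$. Its integrand is nonnegative, is at most $U(\delta)$, and is at most $\delta K(s-v)$ for $v\le s-\delta$. The first bound on $\kappa$ in \eqref{eq:frac} gives
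\[
\E\sum_i(\Delta_iX^n)^2\ \le\ \frac T\delta\Big(\bar m^2\delta^2+\nu^2\bar m\big(2\delta U(\delta)^2+\delta^2\kappa\big)\Big)\ \le\ C\big(\delta+\delta^{2\alpha_n}\big)\longrightarrow0 .
\]
The variables $(\Delta_iM^n)^2-\nu^2\Delta_iX^n$ are martingale differences. By the Burkholder--Davis--Gundy inequality, their variances are at most $C\,\E[(\Delta_iX^n)^2]$. So their sum tends to zero in $L^2$.

\paragraph{Hawkes processes.} Let $\Lambda^n$ be the compensator of $\mathcal N^n$, and set $A_n(t):=g_0t$ and
\[
L_n(t):=n\Big(1-\int_0^t\varphi_n\Big)=\lambda+(1-\lambda/n)(t+c_n)^{-\alpha_n}.
\]
Integrating the intensity gives
\[
\int_{[0,t]}L_n(t-s)\,dX^n_s=g_0t+\frac{\mathcal N^n_t-\Lambda^n_t}n .
\]
If $\delta_n^{-\alpha_n}\to r<\infty$, then $c_n/\delta_n\to0$, and (b) follows.

The values $S^n_k$ of $\Lambda^n$ at the successive events are the arrival times of a unit-rate Poisson process, and they determine $\mathcal N^n$. Let $w_n$ interpolate linearly the values $(k-S^n_k)/n$ at the points $k/n^2$, with $S^n_0=0$. By Donsker's theorem and Skorokhod's representation, we may assume that $w_n\to W$ locally uniformly, almost surely. This gives (a).

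If $\mathcal N^n_t=k$, then $S^n_k\le\Lambda^n_t<S^n_{k+1}$. Also $L_n(0)=n$, and the jumps of $X^n$ have size $n^{-2}$. So \eqref{eq:error} is at most $2/n$ plus twice the largest increment of $w_n$ over a step of length $n^{-2}$ in $[0,D+2]$. This gives (c).

Theorem~\ref{thm:univ} therefore applies. Beyond that theorem, the proof of assertion 1 used only a bound on the density of $\E[dX^n]$. Here this density is at most $n^{-2}\,ng_0/(1-\|\varphi_n\|_1)=g_0/\lambda$.\qed

\subsection{Proof of Theorem \ref{thm:critical}}\label{ss:critical}

\paragraph{Kernel estimates.} By Proposition~\ref{prop:kernels}, $L$ is slowly varying at zero, $\theta=L(\delta)\sim1/U(\delta)\to\infty$, and $tK(t)=o(U(t))$. Karamata's theorem gives $\int_\delta^1t^{-2}U(t)^2dt\sim U(\delta)^2/\delta\to\infty$, and hence $\kappa=o(U(\delta)^2/\delta)$. Moreover $\ell=O(\delta/U(\delta))$ and $\delta=o(U(\delta)^2)$. Thus $\beta\to0$, and each term in \eqref{eq:B} is $o(U(\delta))$. Every large $\theta$ is a value of $L$. Using \eqref{eq:p} and \eqref{eq:monotone}, we obtain
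\begin{equation}\label{eq:sv}
B(\theta)=o(1/\theta),\qquad p(\theta)\sim\frac{\nu^2\,\E[X_T]}{2\theta^2},\qquad\text{as }\theta\to\infty .
\end{equation}

\paragraph{Lengths of the blocks.} Put $a:=\nu^2/\theta^2\sim\nu^2U(\delta)^2$. By scaling, the lengths of the $\theta$-blocks, divided by $a$, are the jumps of the first-passage process of a Brownian motion with unit drift. This subordinator has no drift, and its L\'evy measure is $\Pi(dz)=(2\pi)^{-1/2}z^{-3/2}e^{-z/2}dz$. The measure $z\,\Pi(dz)$ is the law of $G^2$. By the law of large numbers, for bounded measurable $f$,
\begin{equation}\label{eq:lln}
\sum_{I\subset[0,x]}|I|\,f(|I|/a)\ \longrightarrow\ x\,\E[f(G^2)]
\end{equation}
in probability, locally uniformly in $x$. We may therefore take $x=X_T$. The choice $f=1$ shows that the block straddling $X_T$ covers a negligible part of $[0,X_T]$.

\paragraph{Pairs.} Let $\mathcal E$ be the set of Lemma~\ref{lem:match} for the cells and for the $\theta$-blocks intersected with $(0,X_T)$. Fix $k\ge1$ and $h\in(0,1/2)$. Almost every pair of $\mathcal E$ with $y-x\le2ka$ falls into one of four classes, whose expected measures we bound using \eqref{eq:sv}.
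\begin{itemize}
\item $(1-h)\theta<\sigma\le(1+2h)\theta$. The expected measure is at most $(Ch+o(1))\,a$.
\item $\sigma\le(1-h)\theta$, and the pair is in one cell. Then $\Theta\ge\theta$, and the expected measure is at most $B((1-h)\theta)/(h\theta)=o(a)$.
\item $\sigma>(1+2h)\theta$ and $\Theta\le(1+h)\theta$. The expected measure is at most $B((1+2h)\theta)/(h\theta)=o(a)$.
\item $\Theta>(1+h)\theta$, and the pair is in different cells. For small $\delta$, slow variation gives $\tau_y-\tau_x<h\delta$. So $\tau_x$ lies within $h\delta$ to the left of a grid point, and the expected measure is at most $2ka\,\bar mhT$.
\end{itemize}
Since $h$ is arbitrary, these pairs have expected measure $o(a)$.

\paragraph{Conclusion.} By Lemma~\ref{lem:match} with $D=ka$, the blocks with $a/k\le|I|\le ka$ that are not $\varepsilon$-matched have expected total length at most $(k/a)(8/\varepsilon)\,o(a)=o(1)$. By \eqref{eq:lln}, the total length of the blocks outside this range of sizes converges to $X_T\,\mathbb P(G^2\notin[1/k,k])$. Letting $k\to\infty$ proves the first assertion.

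If $\varepsilon<1/3$, a matched block covers more than half of its cell, so distinct matched blocks have distinct cells. These cells have total length at least $(1-\varepsilon)X_T-o(1)$, and each differs in length from its block by a factor in $[1-\varepsilon,1+\varepsilon]$. The function $f$ is bounded and uniformly continuous on $[0,2k]$. Comparing with \eqref{eq:lln}, and letting $\varepsilon\to0$ and then $k\to\infty$, gives \eqref{eq:chi}.\qed

\subsection{Proof of Theorem \ref{thm:univ}}\label{ss:univ}

Choose $D$ with $(1+\lambda)D-w(D)>g_0T$. If $X^n_T\ge D$, then (c) at $t=\tau^n_D$ gives
\[
L_n(T)\,D\le A_n(T)+w_n(D)+o(1).
\]
This fails for large $n$, because $L_n(T)\to1+\lambda$ by (b). Hence $X^n_T<D$ eventually, and Lemma~\ref{lem:path} applies with $\eta=\eta_n\to0$.

Let $\delta_n\to0$ with $\delta_n^{-\alpha_n}\to r\in[1,\infty)$, and define $Q^n,R^n$ by \eqref{eq:QR} with $\theta_n=L_n(\delta_n)$. Condition (b) applies to both $\delta_n$ and $2\delta_n$. Together with (a), it gives
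\begin{equation}\label{eq:unif}
Q^n_t-Z^{\lambda+r}(y)\to0,\qquad Q^n_t-R^n_t-w^{\lambda+r}(y)\to0,
\end{equation}
uniformly over $t\le T$ and $y\in[X^n_{t-},X^n_t]$. Here $Z^{\lambda+r}$ is built from the limit $w$.

First take $\delta_n=\alpha_n$, so that $r=1$. Then $0\le R^n_t-A_n(t)\le D\,(\theta_n-L_n(T))^+\to0$. Since $Z^{1+\lambda}-w^{1+\lambda}=g_0\bar\tau$, subtracting the two limits in \eqref{eq:unif} gives \eqref{eq:macro}.

Now fix $y$ with $\bar\tau(y)<T$. By \eqref{eq:macro}, $y<X^n_T$ for large $n$. Put $\Theta_n(x):=L_n(\tau^n_y-\tau^n_x)$. At $t=\tau^n_y$, a change of variables shows that $Q^n_t$ differs from $\int_0^y(\Theta_n-\theta_n)^+dx$ by at most $L_n(0)(X^n_t-y)\le\eta_n$. Taking $\delta_n=r^{-1/\alpha_n}$ with $r>1$ in \eqref{eq:unif}, and using \eqref{eq:Zsigma}, we get
\[
\int_0^y(\Theta_n(x)-\theta)^+dx\ \longrightarrow\ \int_0^y(\sigma(x,y)-\theta)^+dx,\qquad\theta>1+\lambda .
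\]
Both sides are convex in $\theta$, so their right derivatives converge at all but countably many $\theta$. For such $\theta$, this reads $|\{\Theta_n>\theta\}|\to|\{\sigma(\cdot,y)>\theta\}|$. These sets are subintervals of $(0,y)$ with right endpoint $y$. Hence, at every continuity point $x$ of the monotone function $\sigma(\cdot,y)$,
\[
\max\{\Theta_n(x),1+\lambda\}\ \longrightarrow\ \max\{\sigma(x,y),1+\lambda\}.
\]
Let $r>1$, and recall that $L_n$ is nonincreasing with $L_n(r^{-1/\alpha_n})\to\lambda+r$. For large $n$, the lag $\tau^n_y-\tau^n_x$ is therefore smaller than $r^{-1/\alpha_n}$ if $\sigma(x,y)-\lambda>r$, and larger than $r^{-1/\alpha_n}$ if $\sigma(x,y)-\lambda<r$. It is always at most $T$. This proves \eqref{eq:metric}.\qed

\subsection{Proof of Lemma \ref{lem:mean}}\label{ss:mean}

We bound $B(\theta)$ by the difference between the integrals of $Q$ and of $Z^\theta$, and then compute the expectation of each.

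\paragraph{Moments.} By \eqref{eq:first}, $L(T)X_t\le A(T)+M_t$ for $t\le T$. Localization gives $\E[X_T]\le A(T)/L(T)$, so $M$ is a square-integrable martingale. Solving the linear equation $X=K*(A-\lambda X+M)$ gives $X=K_\lambda*(A+M)$. The stochastic Fubini theorem and the identity $K_\lambda*L_0=1-\lambda U_\lambda$ then give \eqref{eq:Xrep}, with the stated bounds on $m$.

Set $q:=(L-\theta)^+$ and $k:=K_\lambda*q$. The function $k$ is continuous on $(0,\infty)$, and $0\le k\le K_\lambda*L=1$. We have $1*Q=q*X=k*(A+M)$. By stochastic Fubini again,
\begin{equation}\label{eq:Qrep}
Q_t=(q*m)(t)+\int_0^tk(t-v)\,dM_v\qquad\text{almost surely},
\end{equation}
for almost every $t\le T$. Both sides are continuous in probability, so this holds for every $t\le T$. Note that $q*m\le\bar m\ell$.

\paragraph{Bounds on $k$.} On $(0,\delta]$ we have $k=K_\lambda*(L-\theta)=1-\theta U_\lambda$. Therefore
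\begin{equation}\label{eq:k1}
\int_0^\delta kK_\lambda=U_\lambda(\delta)-\frac\theta2U_\lambda(\delta)^2\ \le\ \frac1{2\theta}.
\end{equation}
For $t\ge\delta$ we have $k(t)\le\int_0^\delta q(u)K(t-u)\,du$, and $q=L_0-L_0(\delta)$ on $(0,\delta]$. Since $K$ is nonincreasing,
\[
k(t)\le(K*q)(\delta)=1-L_0(\delta)U(\delta)\quad\text{for }t\ge\delta,\qquad k(t)\le\ell\,K(t-\delta)\quad\text{for }t\ge2\delta .
\]
Splitting the integrals at $2\delta$, we obtain
\begin{equation}\label{eq:k2}
\int_\delta^{\delta+T}kK_\lambda\le\big(1-L_0(\delta)U(\delta)\big)\delta K(\delta)+\ell\kappa=:\rho,\qquad \int_0^Tk^2\le2\delta+\ell^2\kappa .
\end{equation}

\paragraph{The integral of $Q$.} For $s<t\le T$, \eqref{eq:Xrep}, \eqref{eq:Qrep} and It\^o's isometry give
\[
\E\big[Q_s(X_t-X_s)\big]=(q*m)(s)\int_s^tm(u)\,du+\nu^2\int_s^t\!\!\int_0^sk(s-v)\,K_\lambda(u-v)\,m(v)\,dv\,du .
\]
Sum this identity along partitions of $[0,T]$ with vanishing mesh. On the left we use Fatou's lemma, since $Q$ is continuous and nonnegative. On the right we use dominated convergence. With \eqref{eq:k1} and \eqref{eq:k2}, this yields
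\begin{equation}\label{eq:intQ}
\E\int_0^TQ_t\,dX_t\ \le\ \E[X_T]\Big(\bar m\ell+\nu^2\int_0^TkK_\lambda\Big)\ \le\ \E[X_T]\Big(\frac{\nu^2}{2\theta}+\nu^2\rho+\bar m\ell\Big).
\end{equation}

\paragraph{The integral of $Z^\theta$.} The process $Z^\theta$ is a reflected Brownian motion with drift $-\theta$. By It\^o's formula,
\[
Z^\theta(y)^2=2\nu\int_0^yZ^\theta\,dW-2\theta\int_0^yZ^\theta(x)\,dx+\nu^2y .
\]
The variable $X_T$ is an integrable stopping time of the Dambis--Dubins--Schwarz filtration. On $[0,X_T]$ we have $Z^\theta\le2\sup_{t\le T}|M_t|$, which is square-integrable. Localization therefore gives
\begin{equation}\label{eq:intZ}
2\theta\,\E\int_0^{X_T}Z^\theta(y)\,dy=\nu^2\,\E[X_T]-\E\big[Z^\theta(X_T)^2\big].
\end{equation}
By \eqref{eq:skorokhod}, \eqref{eq:Qrep} and \eqref{eq:k2},
\[
\E\big[Z^\theta(X_T)^2\big]\le\E[Q_T^2]\le\bar m^2\ell^2+\nu^2\bar m\,(2\delta+\ell^2\kappa)\le C\beta .
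\]
By \eqref{eq:Zsigma}, the expectation on the left of \eqref{eq:intZ} equals $\int_\theta^\infty p$. This proves \eqref{eq:p}.

\paragraph{Comparison.} Fix $y\le X_T$, and let $g$ be the last minimizer of $w^\theta$ on $[0,y]$. By \eqref{eq:minorant},
\[
Z^\theta(y)=w(y)-w(g)-\theta(y-g)\le\int_g^y\big(\Theta(x,y)-\theta\big)\,dx .
\]
Since $Q_{\tau_y}=\int_0^y(\Theta(x,y)-\theta)^+dx$, it follows that
\[
Q_{\tau_y}-Z^\theta(y)\ \ge\ \int_0^g\big(\Theta(x,y)-\theta\big)^+dx+\int_g^y\big(\theta-\Theta(x,y)\big)^+dx .
\]
Recall that $\sigma(\cdot,y)\le\theta$ on $(0,g)$ and $\sigma(\cdot,y)>\theta$ on $(g,y)$. Integrating over $y\le X_T$ and taking expectations gives
\[
B(\theta)\ \le\ \E\int_0^TQ_t\,dX_t-\E\int_0^{X_T}Z^\theta(y)\,dy .
\]
The leading terms $\nu^2\E[X_T]/(2\theta)$ in \eqref{eq:intQ} and \eqref{eq:intZ} cancel. As $\E[X_T]\le\bar mT$, the remaining terms give \eqref{eq:B}.\qed

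\subsection{Proof of Lemmas \ref{lem:path} and \ref{lem:match}}\label{ss:path}

\paragraph{Lemma \ref{lem:path}.} By definition, $Q_t-R_t=\int_{[0,t]}L(t-s)\,dX_s-A(t)-\theta X_t$. Since $\theta\le L(0)$, the first bound follows. Applying it twice, for $s\le t$ and $x\in[X_{s-},X_s]$,
\begin{equation}\label{eq:twotimes}
\big|Q_t-Q_s-(R_t-R_s)-\big(w^\theta(y)-w^\theta(x)\big)\big|\le2\eta .
\end{equation}
Every $x\le y$ belongs to such an interval. As $Q_s\ge0$ and $R$ is nondecreasing, we get $Q_t\ge Z^\theta(y)-2\eta$.

For the reverse inequality we may assume $t>0$. There is $s\in[(t-\delta)^+,t)$ with
\[
Q_s\le X_T\Big(\frac1\delta\int_0^\delta L-\theta\Big).
\]
Indeed, take $s=0$ if $t\le\delta$, and otherwise use $\int_{t-\delta}^tQ_s\,ds\le X_T\int_0^\delta(L-\theta)$. The function $(\theta-L)^+$ vanishes on $[0,\delta]$ and is nondecreasing and concave on $[\delta,\infty)$. Its increments over intervals of length $\delta$ are thus at most $\theta-L(2\delta)$. Consequently,
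\[
R_t-R_s\le A(t)-A(s)+X_T\big(\theta-L(2\delta)\big).
\]
Insert these two bounds in \eqref{eq:twotimes} with $x=X_s\le y$, and use $w^\theta(y)-w^\theta(x)\le Z^\theta(y)$.\qed

\paragraph{Lemma \ref{lem:match}.} Let $I$ be a block in the sum. Suppose first that $|I\cap J|\le(1-\varepsilon/2)|I|$ for every cell $J$. Then the pairs of $I$ that do not share a cell have measure
\[
\frac12\Big(|I|^2-\sum_J|I\cap J|^2\Big)\ge\frac\varepsilon4|I|^2 .
\]
Otherwise, some cell $J$ has $|I\setminus J|<\varepsilon|I|/2$. Since $I$ is not matched, $|J\setminus I|>\varepsilon|I|/2$. As $J$ is an interval, $J\setminus I$ contains a set of length $\varepsilon|I|/2$ within distance $|I|$ of $I$. The pairs with one point in this set and the other in $I\cap J$ have measure at least $\varepsilon|I|^2/4$.

In both cases, the pairs found belong to $\mathcal E$, satisfy $y-x\le2D$, and have a point in $I$. Each pair is counted for at most two blocks, and summing over $I$ gives the result.\qed

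\appendix
\section{Completely monotone kernels}\label{A:kernels}

\begin{proposition}\label{prop:kernels}
Let $K$ be a kernel of Hurst index $H\in[-1/2,0)$, and let $\alpha=H+1/2$.
\begin{enumerate}
\item There is a positive, completely monotone, locally integrable function $L_0$ with $K*L_0=1$ on $(0,\infty)$.
\item The solution $K_\lambda$ of $K_\lambda=K-\lambda K*K_\lambda$ is completely monotone. It satisfies $0\le K_\lambda\le K$ and $K_\lambda*(\lambda+L_0)=1$. We write $U_\lambda(t):=\int_0^tK_\lambda$.
\item As $t\to0$,
\[
\frac{tK(t)}{U(t)}\to\alpha,\qquad L_0(t)\,U(t)\to\frac1{\Gamma(1+\alpha)\Gamma(1-\alpha)},\qquad \frac1{tL_0(t)}\int_0^tL_0\to\frac1{1-\alpha}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
A nonzero, locally integrable, completely monotone kernel has a resolvent of the first kind, which is the sum of a completely monotone function and a point mass at zero \citep[Theorem~5.5.4]{GLS}. The point mass vanishes here because $K(0+)=\infty$. The resolvent of the second kind of such a kernel is completely monotone \citep[Theorem~5.3.1]{GLS}. Apply this to $\lambda K$. The identity in assertion 2 then follows by taking Laplace transforms.

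For assertion 3, the Laplace transforms satisfy $\widehat K(z)\sim\Gamma(1+\alpha)U(1/z)$ as $z\to\infty$, and $\widehat{L_0}(z)=1/(z\widehat K(z))$. The three limits follow from Karamata's Tauberian theorem and the monotone density theorem \citep[Section~1.7]{BGT}.
\end{proof}

\end{document}
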